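\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\polylog}{\mathop{\rm polylog}}
\newcommand{\thin}{\mathop{\rm thin}}

\title{Colored Range Reporting Is Harder than Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the $k$ distinct colors in a query box be reported in $O(\polylog n+k)$ time with $O(n\polylog n)$ space? These bounds are classical for uncolored points in every constant dimension, and have been known for colored points in up to three dimensions since the 1990s. We prove three results about higher dimensions:
\begin{enumerate}
\item On a pointer machine, the answer is no in every dimension $d\ge4$, even for dominance ranges. Query time $O(\polylog n+k)$ requires $n^{1+\Omega(1/\log\log n)}$ space; the known upper bound is $O(n^{1+\eps})$. With $O(n\polylog n)$ space, a query must spend $\Omega(\log\log n)$ time per color, which is tight in the model of the proof. The same lower bounds hold for stabbing colored rectangles in the plane.
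\item In external memory with indivisible colors, $O(n\polylog n)$ space and a polylogarithmic additive term force a query to read $(k/B)\log^{\Omega(d)}n$ blocks, for every sufficiently large polylogarithmic block size $B$.
\item On the word RAM, the answer is yes for $d=4$. Previous structures with this much space spend nearly logarithmic time per color.
\end{enumerate}
\noindent
The lower bounds come from a random construction in which every query has many colors, a few of which already suffice to nearly identify the query.
\end{abstract}

\section{Introduction}

In \emph{colored orthogonal range reporting}, each of $n$ points in $\R^d$ has a color, and a query asks for the $k$ distinct colors that occur in an axis-aligned box. The problem goes back to Janardan and Lopez~\cite{JL93} and to Gupta, Janardan, and Smid~\cite{GJS95}; see~\cite{survey} for a survey. We take $d$ to be a constant and write query times in the form
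\[
Q+F\cdot k ,
\]
where $Q$ is the \emph{search cost} and $F$ is the \emph{cost per color}.

Without colors, range trees achieve $Q=\polylog n$ and $F=O(1)$ with $O(n\polylog n)$ space. A central aim of work on colored problems has been to match these bounds. The difficulty is that a range tree splits a query into many canonical subsets, and one color may occur in all of them. For $d\le3$ the difficulty can be overcome, also on a pointer machine~\cite{GJS95}, and later work has sharpened the logarithmic factors~\cite{LvW13,CN20,CHN20}.

For $d\ge4$, every known solution gives up one of the bounds:
\begin{itemize}
\item With $F=O(1)$ and $Q=O(\log n)$, the best space bound is $O(n^{1+\eps})$, from 1997~\cite{GJS97}.
\item With $O(n\polylog n)$ space and $Q=\polylog n$, the cost per color is about $\log^{d-3}n$. For example, Chan, He, and Nekrich~\cite{CHN20} obtain $O(k(\frac{\log n}{\log\log n})^{d-3}\log\log n)$ expected query time on the word RAM.
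\end{itemize}
Glazenburg and Staals~\cite{GS26} recently gave a trade-off between the two regimes. To our knowledge, the only lower bounds for the problem were those inherited from uncolored reporting~\cite{Chazelle90,AAL12}, and these are consistent with near-linear space and $O(\polylog n+k)$ time. (The arithmetic-model lower bound of~\cite{GS26} is for computing the total weight of each color. It relies on every point in the range contributing to the answer, so it does not apply to reporting.)

\subsection{Colored 4D dominance reporting on a pointer machine}

Our main result is that the uncolored bounds cannot be matched on a pointer machine, the standard model for range reporting lower bounds. We show that a structure for 4D dominance ranges with query time $Q+Fk$ needs space
\[
n^{\,1+1/(2^{O(F)}\log Q)}
\]
over a wide range of parameters (Theorem~\ref{thm:pm}). Thus $O(\polylog n+k)$ time requires $n^{1+\Omega(1/\log\log n)}$ space, and the structure of~\cite{GJS97} cannot be improved to anything close to linear size. Conversely, $O(n\polylog n)$ space and polylogarithmic search cost force $F=\Omega(\log\log n)$. For comparison, uncolored 4D reporting takes $O(\log n\log\log n+k)$ time with $O(n\log^4n)$ space on a pointer machine~\cite{NR23}.

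The result carries over to all $d\ge 4$, to general boxes, and to colored ``type-2'' counting, since these are at least as hard. It also holds for a planar problem: report the distinct colors of the axis-aligned rectangles that contain a query point. We do not require the query algorithm to exhibit a point of each color that it reports.

\subsection{Colored dominance reporting in external memory}

The pointer machine model of the proof allows the query algorithm to guess its way through the structure, and for this reason it cannot give more than $\log\log n$ per color. If colors are read in blocks of size $B$, the lower bound becomes much larger. In the indexability model~\cite{HKMPS02}, we show that a structure with $O(n\polylog n)$ space that reads at most $\polylog n+Fk/B$ blocks has
\[
F\ \ge\ (\log n)^{\lfloor d/4\rfloor/3-\eps}
\]
for every sufficiently large polylogarithmic $B$ (Theorem~\ref{thm:io}). Range trees give $F=O(\log^dn)$. So in this model the cost per color is $\log^{\Theta(d)}n$, whereas it is $O(1)$ without colors.

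\subsection{Colored 4D orthogonal range reporting on the word RAM}

Finally, we show that bit packing circumvents the 4D lower bound. On the word RAM, we obtain $O(n\polylog n)$ space and $O(\polylog n+k)$ worst-case query time for arbitrary 4D boxes (Theorem~\ref{thm:ram}). At this query time, the two models therefore differ in space by a factor $n^{\Omega(1/\log\log n)}$. The word RAM question remains open for $d\ge5$, where we reduce the cost per color to $O((\frac{\log n}{\log\log n})^{d-4})$.

\subsection{Techniques}

The outer layer of our lower bounds is standard. Following Chazelle~\cite{Chazelle90} and Afshani~\cite{Afshani12}, we observe that a fast query must find several outputs close together in the structure, and we count how many such groups the structure can hold. For uncolored problems, one then chooses an input in which a few outputs determine the query. For colored problems this requirement appears to conflict with the source of hardness. A color creates duplicates only if it lies in many canonical subsets, and such a color tends to say little about the query.

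Section~\ref{sec:hard} resolves the conflict. Queries are points of a high-dimensional grid, and each color is a union of axis-parallel lines of the grid. A query covered by a color lies either on many of its lines or on exactly one; in the latter case the color is \emph{thin} at the query. Thin colors make up a constant fraction of the answer, but only a small fraction of the colors on any one line. Membership in a color is defined by a condition on a \emph{multiset} of random labels. This condition is loose enough to create many duplicates, and rigid enough that a few thin colors nearly determine the query, however they are chosen. Sections~\ref{sec:pm} and~\ref{sec:io} derive the two lower bounds.

The word RAM structure in Section~\ref{sec:ram} combines known tools: a tree over the colors with capped queries~\cite{CCPY86,CN20,CHN20}, Clarkson and Shor's sampling argument~\cite{CS89} applied to whole color classes as in~\cite{CHN20}, and unions of hashed sets packed into words, as in the work of Bille, Pagh, and Pagh~\cite{BPP07}.

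\section{A Hard Colored Point Set}\label{sec:hard}

All logarithms are in base 2. Fix integers $r\ge1$, $x\ge8$, $a\ge7$, and $b\ge2$, and put
\begin{equation}\label{eq:par}
g=ax,\qquad K=gx+1,\qquad L=xK,\qquad
s=\left\lceil\frac{\log(16\,rL^2b)}{\log(x/4)}\right\rceil .
\end{equation}
Note that $ax^3\le L\le 2ax^3$. The input will lie in dimension $4r$, and a query will have about $2^a$ colors. The parameter $x$ controls the number of duplicates, and $s$ thin colors will nearly determine a query. For the pointer machine bound only $r=1$ is needed.

\subsection{A random family of lines}

Let $G=\{0,\ldots,b-1\}^L$. A \emph{line in direction $j$} is a set of $b$ points of $G$ that agree in every position except $j$. A random \emph{pattern} $\Gamma$ consists of the following independent choices:
\begin{itemize}
\item a uniformly random set $U\subseteq\{1,\ldots,L\}$ of $K$ positions;
\item a uniformly random point $z\in G$;
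\item for every position $i$ and symbol $\sigma\in\{0,\ldots,b-1\}$, a \emph{type} $\phi(i,\sigma)\in\{0,1,\ldots,g\}$, equal to $0$ with probability $1/x$ and to each other value with probability $(1-1/x)/g$.
\end{itemize}
Call a multiset of $gx=K-1$ types \emph{balanced} if it contains exactly $x$ copies of each of $1,\ldots,g$. The line in direction $j$ through a point $y$ \emph{belongs to} $\Gamma$ if
\[
j\in U,\qquad y_i=z_i\ \text{ for all }i\notin U,\qquad\text{and}\quad
\{\phi(i,y_i): i\in U\setminus\{j\}\}\ \text{is balanced}.
\]
These conditions do not involve $y_j$, so they depend only on the line. We say that $\Gamma$ \emph{covers} $y$ if one of its lines contains $y$.

If $\Gamma$ covers $y$, then the types $\phi(i,y_i)$ with $i\in U$ form a balanced multiset together with one extra type. If the extra type is $0$, exactly one line of $\Gamma$ contains $y$, and we call $\Gamma$ \emph{thin at $y$}. Otherwise the extra type occurs $x+1$ times, and exactly $x+1$ lines of $\Gamma$ contain $y$.

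\begin{lemma}\label{lem:pattern}
The probability that $\Gamma$ is thin at $y$ is positive and is the same for all $y\in G$. It is at least half the probability that $\Gamma$ covers $y$. Conditioned on $\Gamma$ being thin at $y$, the set $U$ is still uniformly distributed.
\end{lemma}

\begin{proof}
Fix $U$. The point $z$ agrees with $y$ outside $U$ with probability $b^{K-L}$; condition on this event. Let $\beta>0$ be the probability that $gx$ independent types are balanced. Summing over the position of the type $0$, we see that $\Gamma$ is thin at $y$ with probability $K\beta/x$. This depends on neither $y$ nor $U$.

The expected number of directions $j$ such that $\phi(j,y_j)\ne0$ and the line in direction $j$ through $y$ belongs to $\Gamma$ is $K\beta(1-1/x)$. The number of these directions is $x+1$ if $\Gamma$ covers $y$ without being thin, and is $0$ otherwise. Hence $\Gamma$ covers $y$ without being thin with probability $K\beta(1-1/x)/(x+1)<K\beta/x$.
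\end{proof}

\subsection{A few thin colors nearly determine the query}

A \emph{query} is a tuple $q=(q^1,\ldots,q^r)\in G^r$. A random \emph{color} is a tuple $(\Gamma^1,\ldots,\Gamma^r)$ of independent patterns. The color \emph{covers} $q$ if every $\Gamma^\rho$ covers $q^\rho$, and it is \emph{thin at $q$} if every $\Gamma^\rho$ is thin at $q^\rho$.

Let $\nu>0$ be the probability that a random color is thin at a fixed query. We draw $m=\lceil2^{a-1}/\nu\rceil$ colors independently, regarding different draws as different colors. Then
\begin{equation}\label{eq:mean}
2^{a-1}\le m\nu\le2^a .
\end{equation}
Let $\thin(q)$ be the set of colors that are thin at $q$. Call $q$ \emph{ambiguous} if some set $X\subseteq\thin(q)$ of $s$ colors is contained in $\thin(q')$ for more than $2^{ar}$ queries $q'$. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:pin}
A fixed query is ambiguous with probability at most $1/16$.
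\end{lemma}

\begin{proof}
Suppose that $q$ is ambiguous because of the set $X$. For some index $\rho$, the queries $q'$ with $X\subseteq\thin(q')$ have more than $2^a$ distinct $\rho$-th components. Let $Y\subseteq G$ be the set of these components, and let $y=q^\rho$. For a color $\chi$, write $(U_\chi,z_\chi,\phi_\chi)$ for its $\rho$-th pattern. Define
\[
P=\{(i,y'_i):\ y'\in Y,\ y'_i\ne y_i\},
\]
and let $I$ be the set of positions that occur in $P$. A point of $Y$ is determined by the pairs of $P$ that it uses, so $|P|>a$.

Consider $\chi\in X$ and $y'\in Y$. Both $y$ and $y'$ agree with $z_\chi$ outside $U_\chi$. Since this holds for all $y'\in Y$, we have $I\subseteq U_\chi$. Moreover, $y$ and $y'$ have the same multiset of types on $U_\chi$, namely one $0$ and $x$ copies of every other type. They coincide outside $I$, so they also have the same multiset of types on $I$. Therefore
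\begin{equation}\label{eq:types}
\phi_\chi(i,\sigma)\in\{\phi_\chi(j,y_j):j\in I\}\qquad\text{for all }(i,\sigma)\in P .
\end{equation}

If $|I|\ge a$, we shrink $I$ to size $a$. Otherwise, we enlarge $I$ and shrink $P$ to size $a$, which preserves~\eqref{eq:types}. Thus one of two events occurs:
\begin{enumerate}
\item[(A)] There are a set $I$ of $a$ positions and $s$ colors $\chi\in\thin(q)$, all satisfying $I\subseteq U_\chi$.
\item[(B)] There are a set $I$ of $a$ positions, a set $P$ of $a$ pairs $(i,\sigma)$ with $\sigma\ne y_i$, and $s$ colors $\chi\in\thin(q)$, all satisfying~\eqref{eq:types}.
\end{enumerate}

We bound the probabilities of these events for a fixed $\rho$. If each color independently has some property with probability at most $\nu p$, then by~\eqref{eq:mean} the probability that at least $s$ colors have it is at most $(m\nu p)^s\le(2^ap)^s$.

For (A), fix $I$. By Lemma~\ref{lem:pattern}, a color that is thin at $q$ satisfies $I\subseteq U_\chi$ with probability at most $(K/L)^a=x^{-a}$. A union bound over $I$ gives
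\[
\Pr[\text{(A)}]\le L^a(2/x)^{as}.
\]

For (B), fix $I$ and $P$. For one color $\chi$, reveal $U_\chi$, $z_\chi$, the types $\phi_\chi(j,y_j)$ for all $j$, and its other $r-1$ patterns. This decides whether $\chi$ is thin at $q$, and it fixes the set on the right side of~\eqref{eq:types}. That set has at most $a$ elements, so a random type falls in it with probability at most $1/x+a/g=2/x$. The types of the $a$ pairs in $P$ have not been revealed, and they are independent. Hence $\chi$ is thin at $q$ and satisfies~\eqref{eq:types} with probability at most $\nu(2/x)^a$. A union bound over $I$ and $P$ gives
\[
\Pr[\text{(B)}]\le L^a(Lb)^a(4/x)^{as}.
\]

Summing over $\rho$ and using the definition of $s$, we find that $q$ is ambiguous with probability at most
\[
2r\left(L^2b\,(4/x)^s\right)^a\ \le\ 2r(16r)^{-a}\ \le\ 1/16 .\qedhere
\]
\end{proof}

\subsection{From lines to dominance ranges}

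We now fix the random choices and realize them geometrically. The embedding uses digit reversal, as in Chazelle's construction~\cite{Chazelle90}, and the usual reduction from box stabbing to dominance (see, e.g.,~\cite{AAL12}).

\begin{lemma}\label{lem:hard}
Given $n$, $r$, $x$, and $a$, let $b$ be the largest integer with
\[
2^{a+r+1}L^r\,b^{(L-1)r}\le n ,
\]
and suppose that $b\ge L$. Then there are $n$ colored points in $\R^{4r}$ and a set $\cQ$ of dominance queries, each $q\in\cQ$ having a designated subset $\thin(q)$ of its answer, such that:
\begin{enumerate}
\item[(i)] $|\cQ|\ge n\,b^r/(2^{a+3r+2}L^r)$;
\item[(ii)] each $q\in\cQ$ has at most $2^{a+r+4}$ colors in its answer, and $|\thin(q)|\ge2^{a-2}$;
\item[(iii)] each set of $s$ colors is contained in $\thin(q)$ for at most $2^{ar}$ queries $q\in\cQ$.
\end{enumerate}
The same holds for $n$ colored axis-aligned boxes in $\R^{2r}$ and point stabbing queries.
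\end{lemma}

\begin{proof}
Draw the $m$ colors as above. Call a query \emph{good} if it is not ambiguous, at least $2^{a-2}$ colors are thin at it, and at most $2^{a+r+4}$ colors cover it. The variable $|\thin(q)|$ is binomial with mean $m\nu\ge2^{a-1}\ge64$. By Chebyshev's inequality, it is below $2^{a-2}$ with probability at most $4/(m\nu)\le1/16$. By Lemma~\ref{lem:pattern}, the expected number of colors covering $q$ is at most $2^rm\nu\le2^{a+r}$, so the last condition also fails with probability at most $1/16$. Together with Lemma~\ref{lem:pin}, this shows that a fixed query is good with probability at least $13/16$. By Markov's inequality, at least half of all queries are good with probability at least $5/8$.

A \emph{flat} of a color is a product of $r$ lines, one from each of its patterns. A color covers $q$ exactly when one of its flats contains $q$. Each flat contains $b^r$ queries, and each query lies in at most $L^r$ flats of any one color. The expected total number of flats, over all colors, is therefore at most $b^{Lr}\cdot2^{a+r}L^r/b^r\le n/2$. So there are at most $n$ flats with probability at least $1/2$.

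Since $5/8+1/2>1$, we can fix an outcome with at most $n$ flats in which at least half of the queries are good. Let $\cQ$ be the set of good queries. Properties (ii) and (iii) are immediate. The maximality of $b$ and the assumption $b\ge L$ give
\[
n<2^{a+r+1}L^r(b+1)^{(L-1)r}\le2^{a+r+1}L^re^r\,b^{(L-1)r}.
\]
Together with $|\cQ|\ge b^{Lr}/2$, this gives (i).

It remains to embed the flats. Map $y\in G$ to the point
\[
\Big(\sum_{i=1}^L y_i\,b^{L-i},\ \sum_{i=1}^L y_i\,b^{i-1}\Big)\in\R^2 .
\]
Prescribing $y_1,\ldots,y_{j-1}$ is equivalent to restricting the first coordinate to an interval. Prescribing $y_{j+1},\ldots,y_L$ is equivalent to restricting the second coordinate to an interval. So for each line there is a rectangle that contains the image of $y$ if and only if $y$ is on the line. Taking products, we turn queries into integer points and flats into colored boxes in $\R^{2r}$, with the same incidences. We make the boxes distinct by enlarging them slightly, and we bring their number up to $n$ by adding boxes that contain no query.

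Finally, a point $(p_i)_i$ lies in the box $\prod_i[u_i,v_i]$ if and only if $(p_i,-p_i)_i$ dominates $(u_i,-v_i)_i$ in $\R^{4r}$.
\end{proof}

\section{Colored 4D Dominance Reporting: Pointer Machine Lower Bound}\label{sec:pm}

We use Chazelle's model~\cite{Chazelle90}, with colors as the items to be reported. A data structure is a directed graph with a root and with out-degree at most 2. Each node is labeled with at most one color, and the space $S$ is the number of nodes. A query starts at the root and may visit any node that is pointed to by a node already visited. For every color in its answer, it must visit some node with that label. The query time is the number of visited nodes. All other computation is free, and the query may also visit nodes whose labels are not in the answer. Allowing a constant number of labels and pointers per node changes the bounds only by constant factors.

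The visited nodes are spanned by a tree directed away from the root. By a \emph{subtree} we mean any connected part of such a tree.

\begin{lemma}\label{lem:tree}
A tree $T$ with $p\ge s$ marked nodes has a subtree with at least $s$ marked nodes and at most $4s|T|/p$ nodes in total.
\end{lemma}

\begin{proof}
An Euler tour of $T$ is a sequence of fewer than $2|T|$ nodes. It contains $\lfloor p/s\rfloor\ge p/(2s)$ disjoint intervals, each of which includes the first occurrences of $s$ marked nodes. The nodes in the shortest of these intervals form the required subtree.
\end{proof}

\begin{theorem}\label{thm:pm}
There is a constant $c$ with the following property. Let $n\ge4$, $F\ge1$, and $Q\ge\log n$ satisfy $2^{cF}\log^2Q\le\log n$. Then there is a set of $n$ colored points in $\R^4$ for which every pointer machine structure that answers colored dominance reporting queries in time $Q+Fk$ uses space
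\[
S\ \ge\ n^{\,1+1/(2^{cF}\log Q)} .
\]
The same holds for stabbing queries on $n$ colored axis-aligned rectangles in $\R^2$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:hard} with
\[
r=1,\qquad a=\lceil\log Q\rceil+7,\qquad x=2^{\lceil2^{16}F\rceil+2}.
\]
Then $L\le2^{c_0F}\log Q$ for an absolute constant $c_0$, and $a+\log L=O(F\log Q)$. If $c$ is large enough, the hypothesis implies
\[
\frac{\log n}{L}\ \ge\ 2^{(c-c_0)F}\log Q\ \ge\ 8(2a+5+\log L).
\]
In particular, $2^{a+2}L\le n^{1/4}$ and $\lceil n^{1/(2L)}\rceil^{L-1}\le n^{3/4}$. The value of $b$ in Lemma~\ref{lem:hard} therefore satisfies
\begin{equation}\label{eq:b}
b\ \ge\ n^{1/(2L)}\ \ge\ (2^{2a+5}L)^4 .
\end{equation}
So the lemma applies. Since $b\ge16L^2$ and $b\ge x$, definition~\eqref{eq:par} gives
\begin{equation}\label{eq:s}
s\ \le\ \frac{3\log b}{\log(x/4)}\ \le\ \frac{3\log b}{2^{16}F}.
\end{equation}
In particular, $s\le\log n\le Q\le2^{a-2}$.

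Consider a query $q\in\cQ$. By property (ii), it visits a tree with at most $Q+2^{a+5}F\le2^{a+6}F$ nodes. Mark one visited node for each of the at least $2^{a-2}$ colors in $\thin(q)$. By Lemma~\ref{lem:tree}, some subtree with at most $t=\lfloor2^{10}Fs\rfloor$ nodes contains the labels of a set $X_q\subseteq\thin(q)$ of $s$ colors.

We count the possible sets $X_q$. A subtree with at most $t$ nodes is specified by its top node and by two bits per node, listed in preorder, that say which outgoing pointers it uses. One more bit per node selects $X_q$. Thus there are at most $S\cdot8^t$ possible sets, and $8^t\le b^{1/4}$ by~\eqref{eq:s}. By property (iii), each set arises from at most $2^a$ queries. Property (i) now yields
\[
S\cdot b^{1/4}\cdot2^a\ \ge\ \frac{n\,b}{2^{a+5}L}.
\]
By~\eqref{eq:b}, we conclude that $S\ge n\sqrt b\ge n^{1+1/(4L)}$. Finally, $4L\le2^{cF}\log Q$ for $c\ge c_0+2$.
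\end{proof}

\begin{corollary}\label{cor:pm}
Consider colored dominance reporting in $\R^d$ with $d\ge4$, or colored rectangle stabbing in $\R^2$, on a pointer machine.
\begin{enumerate}
\item[(a)] Query time $O(\polylog n+k)$ requires $n^{1+\Omega(1/\log\log n)}$ space.
\item[(b)] If the space is at most $n\,2^{\log^{1/3}n}$ and the query time is at most $2^{\log^{1/3}n}+Fk$, then $F=\Omega(\log\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{thm:pm} with $F=O(1)$ and $\log Q=O(\log\log n)$. For (b), take $Q=2^{\log^{1/3}n}$ and assume that $F\ge 1$. If $2^{cF}<\log^{1/3}n$, then the theorem applies and gives $\log(S/n)>\log^{1/3}n$, a contradiction.
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\item The bounds hold, with a larger $c$, for Las Vegas structures with worst-case space $S$ and \emph{expected} query time $Q+Fk$. Indeed, we can fix the random choices so that the average time over $\cQ$ is at most $2^{a+6}F$. Half of the queries in $\cQ$ then take at most twice this long, and the proof goes through for that half with adjusted constants.

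\item Part (b) of the corollary is tight in this model, for every constant $d$. Take a range tree, store the distinct colors of each canonical subset at the leaves of a balanced binary tree, and connect all these trees to the root by one more balanced tree. The space is $O(n\polylog n)$. A query box is the union of $\ell=O(\log^dn)$ canonical subsets, each with at most $k$ colors. Assign each color of the answer to one of the subsets that contain it. If the $i$-th subset receives $k_i$ colors, they can be reached by visiting $O(k_i\log(2k/k_i))$ nodes of its tree. By concavity, the total is
\[
O(\ell\log n+k\log(2\ell))=O(\polylog n+k\log\log n).
\]
This shows that the model admits no stronger lower bound. It does not give an algorithm, because finding the assignment is not charged for.
\end{enumerate}

\section{Colored Dominance Reporting: External-Memory Lower Bound}\label{sec:io}

In the indexability model~\cite{HKMPS02}, a data structure is a collection of \emph{blocks}, each holding at most $B$ colors. The space $S$ is $B$ times the number of blocks. A query must read blocks whose union contains its answer, and its cost is the number of blocks read. Lower bounds in this model apply to external-memory structures that treat colors as indivisible items.

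\begin{theorem}\label{thm:io}
Fix $d\ge4$ and $0<\eps<1/3$, and let $r=\lfloor d/4\rfloor$ and $\delta=\eps/(3r)$. Let $n$ be sufficiently large, and suppose that
\[
B\ge\log^dn\qquad\text{and}\qquad\max\{B,\ Q,\ S/n\}\le2^{\log^\delta n}.
\]
Then there is a set of $n$ colored points in $\R^d$ for which every structure with space $S$ that answers colored dominance reporting queries by reading at most $Q+Fk/B$ blocks has
\[
F\ \ge\ (\log n)^{r/3-\eps}.
\]
\end{theorem}

\begin{proof}
We may assume that $1\le F\le\log^{r/3}n$. We apply Lemma~\ref{lem:hard} with
\[
a=\lceil\log^{2\delta}n\rceil,\qquad x=\lfloor\log^{1/3-2\delta}n\rfloor .
\]
Then $L=\Theta(\log^{1-4\delta}n)$ and $\log b=\Theta(\log^{4\delta}n)$. Consequently $2^a$ and $L$ are $b^{o(1)}$, and $S\le n\,b^{o(1)}$. In particular, $b\ge L$. We also have
\[
QB\le2^a\qquad\text{and}\qquad s=(1+o(1))\frac{\log b}{\log x}\le\log n .
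\]

By property (ii), a query $q\in\cQ$ reads at most $Q+2^{a+r+4}F/B\le2^{a+r+5}F/B$ blocks. These blocks contain all of the at least $2^{a-2}$ colors of $\thin(q)$. So one of them contains at least $B'=\lceil B/(2^{r+7}F)\rceil$ of these colors; charge $q$ to this block. Since $B\ge\log^dn$, we have $B'\ge s$.

A block contains at most $\binom Bs$ sets of $s$ colors. For each query $q$ charged to the block, at least $\binom{B'}s$ of these sets are contained in $\thin(q)$. By property (iii), the number of queries charged to one block is at most
\[
2^{ar}\binom Bs\Big/\binom{B'}s\ \le\ 2^{ar}\left(\frac{eB}{B'}\right)^s\ \le\ 2^{ar}\,(2^{r+9}F)^s .
\]
There are at most $S\le n\,b^{o(1)}$ blocks, and $|\cQ|\ge n\,b^{r-o(1)}$ by property (i). Hence $(2^{r+9}F)^s\ge b^{r-o(1)}$, and so
\[
F\ \ge\ x^{r-o(1)}\ =\ (\log n)^{r/3-2\eps/3-o(1)} .\qedhere
\]
\end{proof}

\section{Colored 4D Orthogonal Range Reporting on the Word RAM}\label{sec:ram}

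We now turn to the upper bound. Words have $\Omega(\log n)$ bits. After a reduction to rank space, which costs $O(\log n)$ time per query, we may assume that colors and coordinates lie in $\{1,\ldots,n\}$ and that the coordinates along each axis are distinct. There are then $O(n^8)$ different queries. Let $\tau=\lceil\log^5n\rceil$.

Each color $\chi$ receives an independent uniformly random \emph{weight} $\omega(\chi)\in\{1,\ldots,n^{10}\}$. For a set $C$ of colors, let $\omega(C)$ be the sum of their weights. All random choices will be fixed at the end, so the final structure is deterministic.

\subsection{Capped 3D dominance queries}

We need two known facts about $m$ points in $\R^3$~\cite{KRSV08,Rahul17}. First, the set of query points that dominate at least one of them can be partitioned into $O(m)$ disjoint boxes. Second, there are $O(m+1)$ maximal open dominance ranges that contain none of them, where the apex of a range may have infinite coordinates.

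\begin{lemma}\label{lem:sets}
For $m\ge1$ colored points in $\R^3$, only $O(m\tau^3)$ sets of at most $\tau$ colors occur as answers to dominance queries.
\end{lemma}

\begin{proof}
Given such an answer $C$, enlarge its range to a maximal open dominance range $D_C$ that avoids all points with colors outside $C$. The set of colors in $D_C$ is exactly $C$, so different answers give different ranges. Each finite coordinate of the apex of $D_C$ is blocked by a point whose color is not in $C$.

Sample each color class independently with probability $p=1/(\tau+1)$. With probability at least $p^3(1-p)^\tau\ge p^3/e$, the sample includes the at most three blocking colors and no color of $C$. In that case $D_C$ is a maximal empty range of the sample. The sample always has $O(m)$ such ranges, so there are $O(m/p^3)$ answers.
\end{proof}

\begin{lemma}\label{lem:3d}
For a set of $m\le n$ of the colored points, projected to $\R^3$, there is a structure with $O(m\polylog n)$ space that, for the answer $C$ to a dominance query, computes $|C|$ and $\omega(C)$ in $O(\log^3n)$ time. If $|C|\le\tau$, it also returns a pointer to a precomputed entry of $O(\tau)$ words for $C$. The structure is correct for all queries with probability $1-O(m^2\tau^6/n^{10})$.
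\end{lemma}

\begin{proof}
For each color, partition the set of query points that dominate a point of that color into disjoint boxes. There are $O(m)$ boxes in total, and a query point lies in exactly one box for each color of its answer. A three-level segment tree therefore computes $|C|$ and $\omega(C)$ within the stated bounds.

Store one entry for each set counted in Lemma~\ref{lem:sets}, sorted by weight. Two different sets have the same weight with probability at most $n^{-10}$. If no two do, we can find the entry of $C$ by a binary search for $\omega(C)$.
\end{proof}

\subsection{Capped 4D queries}

Let $V$ be a subset of the input points. Build a tree of degree $\lceil\log n\rceil$ on their fourth coordinates, and form one subset for each contiguous run of siblings. A query interval is the union of $O(\log n/\log\log n)$ runs. Within each run, build nested binary range trees on the other three coordinates. In each of these trees, the lowest common ancestor of the two ends of the query interval splits the interval into two one-sided ones.

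In this way a query box is reduced, in $O(\log^2n)$ time, to
\[
\ell=O(\log n/\log\log n)
\]
3D dominance queries, of various orientations, on canonical subsets of total size $O(|V|\polylog n)$. We store the structure of Lemma~\ref{lem:3d} for every canonical subset and orientation. Let $C_1,\ldots,C_\ell$ be the answers to the subqueries. In $O(\log^4n)$ time we obtain all $|C_i|$ and $\omega(C_i)$. The query is \emph{light} for $V$ if $|C_i|\le\tau$ for all $i$; in that case we also obtain the $\ell$ entries. Our task is then to report $C=\bigcup_iC_i$. Note that $|C|\le\ell\tau=O(\log^6n)$.

\paragraph{Entries.}
Choose a random function $h$ from the colors of $V$ to $\{1,\ldots,\lceil\log^{20}n\rceil\}$, independently of the weights. The entry of a set stores an array of its colors and a list with one \emph{record} per color, sorted by $h$, with ties broken by color. The record of $\chi$ has four fields: the key $h(\chi)$, the position of $\chi$ in the array, a blank field for a subquery index, and a \emph{multiplicity}, initially 1. A record takes $O(\log\log n)$ bits, and we pack $\Theta(\log n/\log\log n)$ records into each word.

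\paragraph{Merging.}
We merge the $\ell$ lists, one at a time, into a running list. When copying the $i$-th list, we write $i$ into its blank fields. Records with equal keys are coalesced: we keep the first one and add up the multiplicities. Copying, merging, and coalescing are left-to-right scans. With a universal table of size $o(n)$, indexed by pairs of chunks of $\frac18\log n$ bits, they take constant time per word. No list has more than $|C|$ records after coalescing, so the total time is
\[
O\left(\ell\left(1+|C|\,\frac{\log\log n}{\log n}\right)\right)=O(\ell+|C|).
\]
Each surviving record $R$ identifies a color $\chi_R\in C$ in constant time. Let $\mu_R$ be its multiplicity.

\paragraph{Checking.}
In $O(\ell+|C|)$ further time, we test whether
\begin{equation}\label{eq:check}
\sum_R\mu_R\,\omega(\chi_R)=\sum_{i=1}^\ell\omega(C_i).
\end{equation}
If so, we report the colors $\chi_R$. If not, we compute $C$ by sorting the contents of the $\ell$ arrays, in $O(\log^7n)$ time.

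If $h$ is injective on $C$, there is exactly one surviving record per color, and~\eqref{eq:check} holds. Otherwise we say that a \emph{collision} occurs; this has probability $O(\log^{-8}n)$. In that case some color $\chi\in C$ has no surviving record, so $\omega(\chi)$ has a positive coefficient on the right side of~\eqref{eq:check} and is absent from the left. The result of merging the lists of $C_1,\ldots,C_\ell$ does not depend on the weights. Hence the test misses the collision with probability at most $n^{-10}$.

\subsection{The general case}

Build a balanced binary tree on the colors. At each node, store the capped structure for the points whose colors lie below that node, using an independent function $h$. The total space is $O(n\polylog n)$.

A query starts at the root. If it is light at the current node, we answer it there; otherwise we visit both children. Every node at which the query is not light accounts for more than $\tau$ colors of the answer, so there are at most $k/\tau$ such nodes on each level. Thus $O(1+(k/\tau)\log n)$ nodes are visited, and the subqueries take $O(\log^4n+k)$ time in total. The light nodes report disjoint sets of colors, so merging and checking also take $O(\log^4n+k)$ time.

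For a fixed query, the set of visited nodes does not depend on the random choices, and collisions at different nodes are independent. Their expected number is $O((k+1)/\log^8n)$. By a Chernoff bound, with probability at least $1-n^{-10}$ there are $O(k/\log^8n+\log n)$ collisions. These cost $O(k+\log^8n)$ time.

We finish with a union bound over the $O(n^8)$ queries, the $O(n)$ nodes, and all the structures of Lemma~\ref{lem:3d}. With probability $1-O(1/n)$, all entries are found correctly, no collision is missed, and the time bound holds for every query. We fix such an outcome. It can be found in expected polynomial time by testing all queries; we make no attempt to optimize the preprocessing.

\begin{theorem}\label{thm:ram}
For $n$ colored points in $\R^4$, there is a word RAM structure with $O(n\polylog n)$ space that reports the $k$ distinct colors in any axis-aligned box in $O(\log^8n+k)$ worst-case time.
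\end{theorem}

For $d>4$, range trees of degree $\lceil\log n\rceil$ on the extra coordinates, again with one subset per run of siblings, reduce a query to $O((\frac{\log n}{\log\log n})^{d-4})$ queries in $\R^4$. Removing duplicates with an array indexed by color, we obtain:

\begin{corollary}
For $n$ colored points in $\R^d$ with constant $d\ge4$, there is a word RAM structure with $O(n\polylog n)$ space that reports the $k$ distinct colors in any axis-aligned box in $O(\polylog n+k(\frac{\log n}{\log\log n})^{d-4})$ worst-case time.
\end{corollary}

\paragraph{Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm:ram} is consistent with Sections~\ref{sec:pm} and~\ref{sec:io} because most duplicates are eliminated while they are still short hash values, without the colors themselves being accessed. Packing saves only one logarithmic factor. We do not know whether $O(\polylog n+k)$ time with $O(n\polylog n)$ space is possible on the word RAM for $d\ge5$. An unconditional negative answer appears to be beyond current techniques (see the discussion in~\cite{AN16}).
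\item On a pointer machine, the space needed for $O(\polylog n+k)$ query time in 4D now lies between $n^{1+\Omega(1/\log\log n)}$ and $O(n^{1+\eps})$. We leave open whether the $\log\log n$ in the exponent can be removed.
\end{enumerate}

\end{document}
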